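\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skew}}
\newcommand{\one}{{\bf 1}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{Rigid unbiased bases and the number of critical points of a potential}
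\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pairs of algebraically unbiased systems of projectors in dimension $n$, or orthogonal pairs of Cartan subalgebras in $sl(n)$, are the critical points of a potential introduced by Bondal and Zhdanovskiy. We find the order of growth of the number of its inequivalent nondegenerate critical points: for every large $n$, this number lies between $2^{n^2/4-O(n\log n)}$ and $4^{n^2}$. For $n=2^r-1$, we prove that $2^{n^{2-o(1)}}$ of these points are pairs of mutually unbiased bases, that is, isolated complex Hadamard matrices. The exponent $2$ is optimal. The first lower bound is obtained by $p$-adic lifting, and the second by switching a random set of entries in one Hadamard matrix.
\end{abstract}

\section{Introduction}

Two complete systems of orthogonal rank 1 projectors $\{p_i\}$ and $\{q_j\}$ in ${\mathbb C}^n$ are algebraically unbiased if $\Tr p_iq_j=\frac1n$ for all $i,j$. To classify such pairs is to classify orthogonal pairs of Cartan subalgebras in $sl(n)$, see \cite{KT}. For Hermitian projectors, it is to classify pairs of mutually unbiased bases, or complex Hadamard matrices.

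Bondal and Zhdanovskiy \cite{BZh} described the solutions as the intersection of two Lagrangian subvarieties, and then as the critical points of the potential
\begin{equation}\label{potential}
F(g)=\frac1n\sum_{i,j}\log g_{ij}-\log\det g .
\end{equation}
They suggested, by analogy with the Winnie-the-Pooh Conjecture, that the critical set depends on the prime factors of $n$, and left its study open. The expected dimension of a Lagrangian intersection is zero. So a basic question about the classification is how many nondegenerate critical points there are. We call such points rigid.

Complex Hadamard matrices were classified for $n\le5$ by Haagerup \cite{H1}, and a classification for $n=6$ has recently appeared in \cite{CT}. Much less is known in large dimensions. Fourier matrices of prime order are rigid (see \cite{TZ}). McNulty and Weigert \cite{MW} found rigid matrices in a number of composite orders. Bruzda \cite{Br} observed that the great majority of the matrices produced by his numerical searches are isolated. For prime $n$, Haagerup \cite{H2} showed that there are $\binom{2n-2}{n-1}$ normalized circulant solutions, counted with multiplicities. We know no published lower bound for the number of rigid solutions that is even exponential in $n$.

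Let $R(n)$ be the number of rigid solutions up to equivalence, and $R_u(n)$ the number of Hermitian ones among them. We prove in Theorem \ref{complex} that
$$
2^{n^2/4-O(n\log n)}\le R(n)\le 4^{n^2}
$$
for all large $n$. Hence the moduli space of orthogonal pairs in $sl(n)$ has $2^{\Theta(n^2)}$ components, whatever the prime factors of $n$ are. In Theorem \ref{unitary} we prove that
$$
R_u(n)=2^{n^{2-o(1)}}\qquad\mbox{for } n=2^r-1,\ r\to\infty .
$$
Thus a complete list of isolated complex Hadamard matrices of such an order is almost as long as B\'ezout's theorem allows.

Both proofs start from an explicit solution near which the equations almost decouple into quadratic equations in one variable, attached to the entries of the matrix. Each of these equations has two roots, and we choose among them nearly independently. A similar two-valued ambiguity, with $2^{n(n-3)/2}$ solutions, was studied by Auberson, Martin and Mennessier \cite{AMM} for unitary matrices with suitably chosen moduli of the entries. In our problem all the weights are equal to $\frac1n$, and the small parameter has to come from somewhere else.

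In Section \ref{padic} the parameter is $p$-adic, for a prime $p=O(\log n)$. The initial solution is a modification of the Potts matrix, and the new solutions are numbered by bipartite graphs. This method does not see Hermitian structures. In Section \ref{hermitian} the parameter is a negative power of $n$. The initial solution is the known Hadamard matrix with two distinct entries built from the Sylvester design \cite{CG}, \cite{Sz}. A braid relation allows us to invert the linearized equations, and concentration inequalities control the nonlinear terms.

The results concern pairs of systems. They do not decide the Winnie-the-Pooh Conjecture, which is about $n+1$ systems. For Hermitian pairs and general $n$, we can only state a conjecture, which is done in Section \ref{birkhoff}.

\section{Unbiased projectors and rigid critical points}

In this section we fix the terminology and give the upper bounds.

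\subsection{The Hessian of the potential}

We write $\circ$ for the entrywise product of matrices, $\one$ for the vector of ones, and $J$ for a matrix of ones. For a matrix $g$ with nonzero entries, put $g^\vee_{ij}=1/g_{ji}$.

Let $q_j$ be the coordinate projectors and $p_i=gq_ig^{-1}$. Then $\Tr p_iq_j=g_{ji}(g^{-1})_{ij}$. So the two systems are unbiased if and only if
\begin{equation}\label{typeII}
gg^\vee=nI .
\end{equation}
This is also the equation ${\rm d}F=0$. The form ${\rm d}F$ is invariant under scalings of rows and columns, and vanishes along their orbits. Two solutions are {\em equivalent} if they differ by scalings and permutations of rows and columns. An equivalence class consists of at most $(n!)^2$ scaling orbits. The {\em cross ratios} $g_{ij}g_{lm}/(g_{im}g_{lj})$ are constant on each orbit.

Near a solution $g$, write matrices as $g\circ(J+x)$. Put $\tilde x=g^{-1}(g\circ x)$ and $\langle x,v\rangle=\sum x_{ij}v_{ij}$. The derivative of $nF$ at $x$ in the direction $v$ is
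\begin{equation}\label{gradient}
\sum_{i,j}\frac{v_{ij}}{1+x_{ij}}-n\Tr\big((I+\tilde x)^{-1}\tilde v\big)
=B(x,v)+\langle x\circ x,v\rangle-n\Tr(\tilde x^2\tilde v)+\dots,
\end{equation}
where the dots stand for terms of degree at least 3 in $x$, and
$$
B(x,v)=-\langle x,v\rangle+n\Tr(\tilde x\tilde v)
$$
is the Hessian. By (\ref{typeII}), $x$ lies in the kernel of $B$ if and only if $(g\circ x)g^\vee=g(g^\vee\circ x^t)$, that is,
\begin{equation}\label{tangent}
\sum_j(x_{ij}-x_{lj})\frac{g_{ij}}{g_{lj}}=0\qquad\mbox{for all } i,l .
\end{equation}
This holds over any field in which $n\ne0$. The system (\ref{tangent}) is the linearization of (\ref{typeII}). It is satisfied by the space $\cA$ of matrices $x_{ij}=a_i+b_j$, which has dimension $2n-1$ and is tangent to the scaling orbit.

\medskip
{\bf Definition.} A solution $g$ is {\em rigid} if every solution of (\ref{tangent}) lies in $\cA$. We denote by $R(n)$ the number of equivalence classes of rigid solutions over ${\mathbb C}$.

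\subsection{Hadamard matrices and upper bounds}

A {\em complex Hadamard matrix} is a solution of (\ref{typeII}) with entries of modulus 1. For such a matrix, complex conjugation exchanges the equations $(i,l)$ and $(l,i)$ in (\ref{tangent}). Hence rigidity can be tested on real $x$. It is the condition of zero defect, and it implies that the matrix is isolated up to scalings \cite{TZ}. We denote by $R_u(n)$ the number of equivalence classes of rigid complex Hadamard matrices.

\begin{Proposition}\label{upper}
The variety of solutions of (\ref{typeII}) has at most $4^{n^2}$ irreducible components. In particular, $R_u(n)\le R(n)\le4^{n^2}$. The space of complex Hadamard matrices has at most $9^{n^2}$ connected components.
\end{Proposition}

\begin{proof}
The variety is defined in ${\mathbb C}^{2n^2}$ by the $2n^2$ quadratic equations $g_{ij}h_{ji}=1$, $gh=nI$. The number of irreducible components of an intersection of hypersurfaces is at most the product of their degrees \cite[Example 8.3.1]{Fu}. Every rigid orbit gives a separate component. A subset of ${\mathbb R}^m$ defined by quadratic equations has at most $2\cdot3^{m-1}$ connected components \cite{Mi}, and we take $m=2n^2$.
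\end{proof}

\section{Orthogonal pairs and $p$-adic lifting}\label{padic}

In this section we construct a solution which becomes very degenerate modulo a prime, and count the solutions congruent to it.

\subsection{A modification of the Potts matrix}

We begin with the choice of the prime.

\begin{Lemma}\label{prime}
For every large $n$ there are a prime $p=O(\log n)$ and integers $n_1,n_2\in(\frac n2-p,\frac n2]$ such that $p$ divides the nonzero integer $n_1n_2-n$ and does not divide
$$
2n(n-4)\,n_a(2n_a-n)(n_a^2-nn_a+n),\qquad a=1,2 .
$$
\end{Lemma}

\begin{proof}
By Chebyshev's estimate, the product of the primes between 11 and $C\log n$ exceeds $n^2$ for a suitable $C$. One of them, $p$, does not divide $n(n-4)$. The polynomial $(2u-n)(u^2-nu+n)$ has at most three roots modulo $p$. Since $p-1>6$, there is $u\in{\mathbb F}_p^*$ such that neither $u$ nor $n/u$ is a root. Choose $n_1\equiv u$ and $n_2\equiv n/u$ in the given interval. Then $n_1n_2>n$ for large $n$.
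\end{proof}

Let $d,d'$ be the roots of $t^2+nt+n$ over ${\mathbb Q}_p$. Thus
$$
d+d'=-n,\qquad dd'=n,\qquad(1+d)(1+d')=1 .
$$
The discriminant $n(n-4)$ is a unit. So $\cO={\mathbb Z}_p[d]$ is a complete discrete valuation ring with maximal ideal $(p)$. Let $k$ be its residue field. The elements $d$, $d'$, $d\pm d'$ are units, and so is $(n_a+d)(n_a+d')=n_a^2-nn_a+n$. Put
$$
L_a=\frac{n_a+d}{n_a+d'},\qquad d_a=L_ad' .
$$
The numerators of $L_a-1$ and $L_a+1$ are $d-d'$ and $2n_a-n$. Hence $L_a\pm1$ are units too.

The Potts matrix $J+dI$ is a classical solution of (\ref{typeII}), see \cite{CG}. We change it in two diagonal blocks. Divide the indices into blocks $I_1,I_2$ of sizes $n_1,n_2$ and $n-n_1-n_2$ blocks of size 1. Let $D$ be the block diagonal matrix with
$$
D_a=L_a(J+d'I)-J\quad\mbox{for } a=1,2,\qquad D_a=d\quad\mbox{for the other blocks},
$$
and put $g=J+D$. For $a=1,2$, let $W_a$ be the module of vectors supported on $I_a$ with zero sum. Then $\cO^n$ is the direct sum of $W_1$, $W_2$ and the module of vectors constant on blocks. The matrix $D$ acts on these summands by $d_1$, $d_2$ and $d$.

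The matrix $g$ is symmetric, and its entries $1$, $1+d$, $L_a$, $L_a(1+d')$ are units. Exchanging $d$ and $d'$ inverts each of them. So $g^\vee=J+D'$, where $D'$ is obtained from $D$ by this exchange. Comparing eigenvalues gives $DD'=nI$. Therefore
$$
gg^\vee=(n+d+d')J+nI=nI,
$$
and $g$ is a solution. Our small parameter is
\begin{equation}\label{epsilon}
\varepsilon=\frac n{d_1d_2}-1=\frac{(d-d')(n_1n_2-n)}{d'(n_1+d)(n_2+d)} .
\end{equation}
By Lemma \ref{prime}, it is a nonzero element of $p\cO$.

\subsection{The Hessian modulo $p$}

Let $X$ be the module of $n\times n$ matrices over $\cO$ with zero diagonal and equal row sums. Since $n$ is a unit, ${\rm Mat}_n(\cO)=X\oplus\cA$. Indeed, the condition on row sums for $x_{ij}-a_i-b_j$ determines the $a_i$ up to a common constant, and then the diagonal determines the $b_j$.

Let $Y=W_1\otimes W_2$ be the module of $n_1\times n_2$ matrices with zero row and column sums. For $y\in Y$, let $\hat y\in X$ have $y$ in the block $(1,2)$, $y^t$ in the block $(2,1)$, and zeros elsewhere. Since $2n_1n_2$ is a unit, the form $\langle\ ,\ \rangle$ is unimodular on $Y$ and on $\hat Y$. So $X=\hat Y\oplus X'$, where $X'$ is the orthogonal complement for this form.

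\begin{Proposition}\label{hessian}
We have $B(\hat y,x)=\varepsilon\langle\hat y,x\rangle$ for all $y\in Y$ and $x\in X$. The form $B$ is unimodular on $X'$.
\end{Proposition}

\begin{proof}
The entries of $g$ outside the diagonal blocks are 1, so $g\circ\hat y=\hat y$. Also $g^{-1}\hat yg^{-1}=\hat y/(d_1d_2)$. This gives the first assertion. It follows that $X'$ is $B$-orthogonal to $\hat Y\oplus\cA$. So it remains to show that a solution $x\in X\otimes k$ of (\ref{tangent}) lies in $\hat Y\otimes k$.

Let $i\ne l$ be in the same block. Then $g_{ij}/g_{lj}$ equals $1+d'$ for $j=i$, $1+d$ for $j=l$, and 1 otherwise. As $x\in X\otimes k$, equation (\ref{tangent}) becomes $dx_{il}=d'x_{li}$. We can exchange $i$ and $l$, and $d^2\ne d'^2$ in $k$. Hence the diagonal blocks of $x$ vanish.

Let $i\in I_a$, $l\in I_b$, where $a\ne b$. Then $g_{ij}/g_{lj}=1+D_{ij}+D'_{lj}$. In terms of the blocks $x_{[ab]}$ of $x$, equation (\ref{tangent}) becomes $x_{[ab]}D'_b=D_ax_{[ba]}^t$. Together with the equation for $(b,a)$, it says that the operator
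$$
y\mapsto\tfrac1nD_ayD_b
$$
exchanges $x_{[ab]}$ and $x_{[ba]}^t$. This operator is diagonalizable over $k$. For $(a,b)=(1,2)$, it is the identity on $Y\otimes k$ by (\ref{epsilon}), and the case $(2,1)$ is the transpose of this one. All the other eigenvalues, for all pairs $(a,b)$, are among
$$
d^2/n=d/d',\qquad dd_1/n=L_1,\qquad dd_2/n=L_2 .
$$
None of them is $\pm1$ in $k$. Hence $x_{[12]}=x_{[21]}^t\in Y\otimes k$, and the other blocks vanish.
\end{proof}

\subsection{Bipartite graphs and critical points}

We look for critical points of $F$ on the slice $g\circ(J+x)$, $x\in X$, in the form
$$
x=\varepsilon\hat y+\varepsilon^2z,\qquad y\in Y,\quad z\in X' .
$$
The series (\ref{gradient}) has coefficients in $\cO$. By Proposition \ref{hessian}, it becomes divisible by $\varepsilon^2$ after this substitution. Dividing by $\varepsilon^2$, we get $(n-1)^2$ equations in as many unknowns. They are given by power series over $\cO$ with coefficients tending to zero.

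For $y\in Y$, the operator $g^{-1}(g\circ\hat y)$ maps $W_1$ to $W_2$, maps $W_2$ to $W_1$, and kills the vectors constant on blocks. A product of three such operators has zero trace. So the trace term of (\ref{gradient}) drops out of the equations in the directions $\hat Y$, and modulo $p$ our system reads
\begin{align}
\langle y+y\circ y,w\rangle&=0\qquad\mbox{for all } w\in Y\otimes k,\label{reduced1}\\
B(z,v)+Q(y,v)&=0\qquad\mbox{for all } v\in X'\otimes k.\label{reduced2}
\end{align}
Here $Q$ is quadratic in $y$ and linear in $v$. Equation (\ref{reduced2}) determines $z$ uniquely from $y$.

Let $\xi$ be the $n_1\times n_2$ matrix of a bipartite graph, with entries 0 and 1. Call $\xi$ {\em admissible} if its row and column sums are divisible by $p$ and the form
$$
\beta_\xi(w,w')=\langle(J-2\xi)\circ w,w'\rangle
$$
is nondegenerate on $Y\otimes k$. For such $\xi$, the matrix $y=-\xi$ solves (\ref{reduced1}). The Jacobian of (\ref{reduced1}), (\ref{reduced2}) at the resulting point is block triangular with diagonal blocks $\beta_\xi$ and $B|_{X'}$. So it is invertible.

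\begin{Lemma}\label{graphs}
There are at least $2^{n_1n_2-pn}$ admissible matrices.
\end{Lemma}

\begin{proof}
Let $Y^\perp$ be the orthogonal complement of $Y\otimes k$ in the space of $n_1\times n_2$ matrices. It consists of the matrices $(a_i+b_j)$ and has dimension $n_1+n_2-1$. Entrywise multiplication by $J-2\xi$ is an involution. The form $\beta_\xi$ is degenerate on $Y\otimes k$ exactly when this involution takes a nonzero element of $Y\otimes k$ into $Y^\perp$. This is also the condition for $\beta_\xi$ to be degenerate on $Y^\perp$. Therefore $\xi$ is admissible if and only if
$$
P(\xi)=\det\big(\beta_\xi|_{Y^\perp}\big)\prod_s\big(1-s(\xi)^{p-1}\big)\ne0,
$$
where $s$ runs over the row and column sums. We have $\deg P\le pn$ and $P(0)\ne0$.

Using $\xi_{ij}^2=\xi_{ij}$, replace $P$ by a nonzero multilinear polynomial, and choose a monomial of maximal degree in it. For any values of the variables outside this monomial, we get a nonzero multilinear polynomial in the remaining ones. It is nonzero at some point with coordinates 0 and 1.
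\end{proof}

\begin{Theorem}\label{complex}
For all sufficiently large $n$,
$$
2^{n^2/4-O(n\log n)}\le R(n)\le4^{n^2}.
$$
The same bounds hold for the numbers of isolated points, of connected components and of irreducible components of the moduli space of orthogonal pairs of Cartan subalgebras in $sl(n,{\mathbb C})$.
\end{Theorem}

\begin{proof}
Let $\xi$ be admissible. By Hensel's lemma, the corresponding solution of (\ref{reduced1}), (\ref{reduced2}) lifts to $\cO$. We get a nondegenerate critical point $g_\xi=g\circ(J+x)$ of the restriction of $F$ to the slice, over the fraction field of $\cO$.

In the coordinates $x$, the tangent space to the scaling orbit of $g_\xi$ is $\cA\circ(J+x)$. It is congruent to $\cA$ modulo $p$, so it is complementary to $X$. Hence $g_\xi$ is a critical point of $F$ itself. Its Hessian has rank at least $(n-1)^2$, so $g_\xi$ is rigid.

For $i,l\in I_1$ and $j,m\in I_2$, the cross ratio of $g_\xi$ is congruent to
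$$
1-\varepsilon(\xi_{ij}+\xi_{lm}-\xi_{im}-\xi_{lj})\pmod{p\varepsilon}.
$$
If $g_\xi$ and $g_{\xi'}$ differ by scalings, then $\xi-\xi'\in(Y\otimes k)\cap Y^\perp=0$. So different admissible matrices give different orbits.

Embed the fraction field of $\cO$ into ${\mathbb C}$. This preserves equation (\ref{typeII}), the rank of (\ref{tangent}), and the distinctness of cross ratios. By Lemmas \ref{graphs} and \ref{prime},
$$
R(n)\ge 2^{n_1n_2-pn}/(n!)^2=2^{n^2/4-O(n\log n)} .
$$
Every rigid class is an isolated point of the moduli space. The upper bounds follow from Proposition \ref{upper}.
\end{proof}

\section{Mutually unbiased bases and random switching}\label{hermitian}

We now turn to Hermitian solutions. Throughout this section, $N=2^r$ and $n=N-1$, with $r$ large.

All spaces of matrices are regarded as real Euclidean spaces. The symbol $\|\cdot\|$ denotes their Euclidean norm, and also the operator norm of a linear map between such spaces. For a matrix $Z$, we write $\|Z\|_{op}$ for the largest singular value and $\|Z\|_\infty$ for the largest modulus of an entry. The constants in $O(\cdot)$ are absolute.

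\subsection{The Sylvester design and the linearized equations}

Number rows and columns by the nonzero vectors of ${\mathbb F}_2^r$, and put $M_{xy}=(-1)^{x\cdot y}$. The matrix $M$ is symmetric, $M\one=-\one$, and $M^2=NI-J$. It follows that
$$
H_0=\frac{\sqrt n\,M+iJ}{\sqrt N}
$$
is a complex Hadamard matrix. Up to a scalar, it is the matrix attached to the Sylvester design in \cite[Section 2]{Sz}. Put $U=H_0/\sqrt n$. Let $\Omega$ be the set of positions where $M_{xy}=-1$. Every row and column contains $N/2$ of them.

For $H=H_0+Z/\sqrt N$ we have
\begin{equation}\label{system}
\Big(N(H\circ\bar H-J),\ \tfrac N{\sqrt n}(HH^*-nI)\Big)=\cL Z+\cQ(Z),
\end{equation}
where
$$
\cL Z=\sqrt N\big(2\re(Z\circ\bar H_0),\ ZU^*+UZ^*\big),\qquad
\cQ(Z)=\Big(Z\circ\bar Z,\ \tfrac1{\sqrt n}ZZ^*\Big).
$$
These maps go from ${\rm Mat}_n({\mathbb C})$ to ${\rm Mat}_n({\mathbb R})\oplus{\rm Herm}_n$. Both spaces have dimension $2n^2$.

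Define two operators on real matrices:
$$
Sz=M\circ z,\qquad Tz=\tfrac1NMz^tM .
$$
The operator $T$ is symmetric, $\|T\|\le1$, and all its coefficients in the basis of matrix units are $\pm1/N$. From now on $\cA$ denotes the space of real matrices $(a_x+b_y)$. Put $\cN=\cA+S\cA$ and $\cB=\cN^\perp$. Let $\Pi$ be the orthogonal projector onto the complexification $\cN_{\mathbb C}$.

\begin{Lemma}\label{braid}
The operators $S$ and $T$ restrict to orthogonal involutions of $\cB$, and $STS=TST$ on $\cB$.
\end{Lemma}

\begin{proof}
Allow the zero vector as an index, and define $\hat S$, $\hat T$, $\hat\cA$ for $N\times N$ matrices by the same formulas. Then $\hat S$ and $\hat T$ are orthogonal involutions. For a position $u=(x,y)$, put $q(u)=x\cdot y$. The coefficient of $\hat T$ at $(u,u')$ is $N^{-1}(-1)^{q(u+u')+q(u)+q(u')}$. Using $\sum_u(-1)^{q(u)}=N$, we find that both $\hat S\hat T\hat S$ and $\hat T\hat S\hat T$ have the coefficients $N^{-1}(-1)^{q(u+u')}$.

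The space $\hat T\hat\cA$ consists of the matrices supported on the zero row and the zero column, and $\hat S$ fixes it pointwise. By the braid relation, $\hat T$ preserves $\hat S\hat\cA$. Thus $\hat\cA+\hat S\hat\cA+\hat T\hat\cA$ is invariant under both involutions. Its orthogonal complement is $\cB$, extended by zeros.
\end{proof}

Let $\cG$ be the Moore--Penrose inverse of $\cL$. It vanishes on the orthogonal complement of the image of $\cL$, and it inverts $\cL$ on $(\ker\cL)^\perp$. Scalings give the subspace $\cK=\{ia\circ H_0: a\in\cA\}$ of $\ker\cL$.

\begin{Proposition}\label{linear}
We have $\ker\cL=\cK$, $\|\cG\|=O(1)$ and $\|\Pi\cG\|=O(n^{-1/2})$. For real matrices $b$ supported on $\Omega$,
\begin{equation}\label{green}
\cG(b,0)=\tfrac i2(b+Tb)+\cR b,\qquad
\|\cR b\|=O(n^{-1/2})\big(\|b\|+|b\one|+|b^t\one|\big).
\end{equation}
\end{Proposition}

\begin{proof}
Write $Z=iz-\rho/\sqrt n$ with real $z,\rho$. Then
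\begin{equation}\label{Lreal}
\tfrac12\cL Z=\Big(z-S\rho,\ \ \tfrac1{\sqrt n}\sym(zJ-\rho M)+i\skw\big(zM+\tfrac1n\rho J\big)\Big),
\end{equation}
where $\sym$ and $\skw$ denote the symmetric and skew-symmetric parts. For $c\in\cB$ we have $cJ=0$, $(Tc)M=Mc^t$ and $\|cM\|=\sqrt N\|c\|$. Put $P_\pm=\frac12(1\pm T)$. For $z,\rho\in\cB$, formula (\ref{Lreal}) becomes
\begin{equation}\label{Lbulk}
\tfrac12\cL Z=\Big(z-S\rho,\ \ \big(-\tfrac1{\sqrt n}P_+\rho+iP_-z\big)M\Big).
\end{equation}
If $c\in\cB$ and $c'\in\cN$, then $cM$ is orthogonal to $c'M$ and to $c'J$. Hence $\cL(\cB_{\mathbb C})$ is orthogonal to $\cL(\cN_{\mathbb C})$, and we can treat the two summands separately. In both cases assume $\|\cL Z\|\le1$.

Let $z,\rho\in\cB$. By (\ref{Lbulk}), the matrices $z-S\rho$, $P_+\rho$ and $P_-z$ have norms $O(1)$. Therefore $\|Az\|=O(1)$, where $A=P_+SP_+$. Lemma \ref{braid} gives
$$
2A^2=P_++P_+STSP_+=P_++P_+TSTP_+=P_++A .
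$$
So $P_+z=(2A-1)Az$, and $\|Z\|=O(1)$.

Let $z,\rho\in\cN$. The space $\cK$ is given by $z=Sa$, $\rho=a$ with $a\in\cA$. Subtracting an element of $\cK$, we may assume that $z=f\one^t+\one h^t$ with $h\perp\one$. Put $s=1+\|z\|$. The first component of (\ref{Lreal}) gives $\|\rho\|\le s$. We have $zJ=nf\one^t$ and $\|\sym(f\one^t)\|^2\ge n|f|^2/2$. So the real part of the second component gives $|f|=O(s/n)$. Next, $zM=-f\one^t+\one(Mh)^t$, where $Mh\perp\one$ and $|Mh|=\sqrt N|h|$. So the imaginary part gives $|h|=O(s/n)$. Thus $\|z\|=O(s/\sqrt n)$. It follows that $s=O(1)$ and $\|Z\|=O(n^{-1/2})$. This proves the first three assertions.

Now let $b$ be supported on $\Omega$, that is, $Sb=-b$. Since $S$ commutes with $\Pi$, the matrix $b_0=b-\Pi b\in\cB$ also satisfies $Sb_0=-b_0$. Take $z=P_+b_0$ and $\rho=\frac12STb_0$. Then $T\rho=\frac12STSb_0=-\rho$, and (\ref{Lbulk}) gives $\cL Z=(b_0,0)$. Hence
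$$
\|\cR b\|=O\big(\|\Pi b\|+n^{-1/2}\|b\|\big).
$$
The matrix $\Pi b$ lies in $(1-S)\cA$. So it is the restriction to $\Omega$ of some $f\one^t+\one h^t$ with $h\perp\one$, and
$$
\|\Pi b\|^2=\tfrac N2(|f|^2+|h|^2)-f^tMh\ge\tfrac N4(|f|^2+|h|^2).
$$
On the other hand, $\|\Pi b\|^2=\langle b,\Pi b\rangle=f\cdot b\one+h\cdot b^t\one$. Therefore $\|\Pi b\|^2\le\frac4N(|b\one|^2+|b^t\one|^2)$.
\end{proof}

Put
$$
\cF(Z)=Z+\cG\cQ(Z).
$$
The equation $\cF(Z)=0$ ignores the $2n-1$ components of (\ref{system}) orthogonal to the image of $\cL$. The next lemma shows that they vanish automatically.

\begin{Lemma}\label{exact}
If $\cF(Z)=0$ and $\|Z\|_{op}\le\sqrt n$, then $H=H_0+Z/\sqrt N$ is a complex Hadamard matrix. If the derivative $\cF'(Z)$ is also invertible, then $H$ is rigid.
\end{Lemma}

\begin{proof}
The pairs
$$
\big(f\one^t+\one h^t,\ -\sqrt n(\diag f+U(\diag h)U^*)\big),\qquad f,h\in{\mathbb R}^n,\quad h\perp\one,
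$$
are orthogonal to the image of $\cL$, by the definition of $\cL$. They form a space of dimension $2n-1=\dim\ker\cL$, so they fill the orthogonal complement. The element $\cL Z+\cQ(Z)=(1-\cL\cG)\cQ(Z)$ lies in this complement. By (\ref{system}), for some $f$ and some $h\perp\one$,
$$
|H_{xy}|^2=1+f_x+h_y,\qquad HH^*=n\big(I-\diag f-U(\diag h)U^*\big).
$$
Computing the diagonal of $HH^*$ in two ways, we get $1+f_x=1-f_x$. So $f=0$. Put $V=U^*H/\sqrt n$. Then $\|V-I\|_{op}\le N^{-1/2}$ and
$$
H^*H=H^{-1}(HH^*)H=n\big(I-V^{-1}(\diag h)V\big).
$$
The diagonal entries of $H^*H$ are $n(1+h_y)$. Hence $2|h|\le\|V^{-1}(\diag h)V-\diag h\|=O(|h|/\sqrt n)$, and $h=0$.

Suppose that $\dot Z\perp\cK$ and $(\cL+\cQ'(Z))\dot Z=0$. Applying $\cG$, we get $\cF'(Z)\dot Z=0$. So if $\cF'(Z)$ is invertible, the kernel of $\cL+\cQ'(Z)$ has dimension at most $2n-1$. This kernel contains $ix\circ H$ for every real solution $x$ of (\ref{tangent}) at $H$.
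\end{proof}

{\bf Remark.} Formula (\ref{green}) explains the construction that follows. The operator $T$ spreads one entry over the whole matrix. If this spread part is neglected, the equation $\cF(Z)=0$ for a single entry $it$ in $\Omega$ becomes $t+t^2/2=0$. We shall take the root $t=-2$ on a random subset of $\Omega$.

\subsection{Random sets of entries and concentration}

Fix $0<\alpha<\frac12$ and put $\sigma=n^{-\alpha}$. Let $E\subset\Omega$ contain each position independently with probability $\sigma^2$. Let $\xi$ be its indicator matrix, and $1_E$ the operator $z\mapsto\xi\circ z$.

We use the standard notation of stochastic domination. We write $A\prec a$ if, for all $\eta,C>0$, the probability of $A>n^\eta a$ is at most $n^{-C}$ for large $n$. Such bounds will be uniform in all indices, so they pass to maxima over positions. Every random quantity below is bounded by a fixed power of $n$, and every $a$ is a power of $n$. In this situation, $A\prec a$ is equivalent to $\EE A^q\le n^{o(1)}a^q$ for every fixed $q$.

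For a function $Y$ of $E$ and $e\in\Omega$, put
$$
\Delta_eY=Y(E\,\triangle\,\{e\})-Y(E),\qquad
w_e=\begin{cases}1,&e\in E,\\ \sigma,&e\notin E.\end{cases}
$$
Let ${\bf w}$ be the operator of multiplication by $(w_e)$ on ${\mathbb R}^\Omega$. Define a linear map $\nabla Y$ on ${\mathbb R}^\Omega$ by
$$
\nabla Y(c)=\sum_ec_ew_e\Delta_eY .
$$
If $Y=A\xi$ for a fixed linear map $A$, then $\|\nabla Y\|=\|A{\bf w}\|$. For a matrix or scalar function $Y$, put
$$
v(Y)^2=\max\Big(\big\|\textstyle\sum_ew_e^2(\Delta_eY)(\Delta_eY)^*\big\|_{op},\ \big\|\sum_ew_e^2(\Delta_eY)^*(\Delta_eY)\big\|_{op}\Big).
$$
The quantity $v$ satisfies the triangle inequality.

We need two known inequalities. The first is the matrix Efron--Stein inequality \cite[Theorem 4.2]{PMT}. Let $A$ be a centered Hermitian matrix depending on independent variables, and let $A^{(e)}$ be obtained by resampling the $e$-th variable. Let $V$ be the average of $\frac12\sum_e(A-A^{(e)})^2$ over the resampling. Then $\EE\Tr A^{2q}\le(4q-2)^q\,\EE\Tr V^q$ for all integers $q\ge1$. Resampling changes $\xi_e$ with probability at most $w_e^2$. Applying the inequality to the Hermitian dilation of $Y-\EE Y$, we get
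\begin{equation}\label{ES}
v(Y)\prec a\quad\Longrightarrow\quad\|Y-\EE Y\|_{op}\prec a .
\end{equation}

The second is the matrix Chernoff inequality \cite[Theorem 1.1]{Tr}. Consider independent positive semidefinite $m\times m$ matrices of operator norm at most $\beta$, and suppose that the mean of their sum also has operator norm at most $\beta$. Then, for $t\ge1$, the operator norm of the sum exceeds $t\beta$ with probability at most $m({\rm e}/t)^t$.

\begin{Lemma}\label{sparse}
We have $v(\xi)\prec\sigma\sqrt n$, $\ \|\cR{\bf w}\|\prec\sigma$ and $\|1_ET{\bf w}\|\prec\sigma$.
\end{Lemma}

\begin{proof}
The number $v(\xi)^2$ is the largest row or column sum of $(w_e^2)$. So the first bound is the scalar Chernoff bound. For $b={\bf w}c$, the Cauchy--Schwarz inequality gives $|b\one|,|b^t\one|\le v(\xi)\|c\|$. The second bound now follows from (\ref{green}), since $n^{-1/2}\le\sigma$.

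For the third, it is enough to prove $\|1_ET1_E\|\prec\sigma$. We use decoupling, as in the work of Bourgain and Tzafriri on random submatrices \cite{BT}. The diagonal part has norm at most $1/N$. The off-diagonal part is 4 times the average of $1_{E\cap\omega}T1_{E\setminus\omega}$ over all subsets $\omega\subset\Omega$.

Fix $\omega$ and condition on $E\cap\omega$. Outside an event of exponentially small probability, $|E\cap\omega|\le\sigma^2N^2$. Then the columns $t_e$ of the operator $1_{E\cap\omega}T$ have $|t_e|^2\le\sigma^2$. The sum $\sum_{e\in\Omega\setminus\omega}\xi_et_et_e^t$ has independent terms, and its mean has norm at most $\sigma^2$. The matrix Chernoff inequality gives $\|1_{E\cap\omega}T1_{E\setminus\omega}\|^2\prec\sigma^2$, uniformly in $\omega$. Jensen's inequality transfers the moment bounds to the average over $\omega$.
\end{proof}

Inequality (\ref{ES}) says nothing about means. We control them by symmetry. The group $\Gamma={\bf GL}(r,{\mathbb F}_2)$ acts on positions by $(x,y)\mapsto(\gamma x,(\gamma^t)^{-1}y)$, and on ${\rm Herm}_n$ by applying $\gamma$ to both indices. It preserves the law of $E$ and commutes with $T$, $\cL$, $\cG$, $\cR$ and $\cQ$. It has two orbits on positions, $\Omega$ and its complement. Both have at least $n^2/3$ elements.

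\medskip
{\bf Definition.} A function $Y$ of $E$, with values in the source or the target of $\cL$, is {\em small} if it is $\Gamma$-equivariant, is bounded by a fixed power of $n$, and satisfies
$$
\|Y\|\prec\sigma n,\qquad\|\nabla Y\|\prec\sigma .
$$

Sums of small functions are small, and $\cG$ takes small functions to small ones. By Lemma \ref{sparse}, $\cR\xi$ is small.

\begin{Lemma}\label{entrywise}
Let $W=\lambda T\xi+Y$, where $\lambda\in{\mathbb C}$ is a constant and $Y$ is a small function with values in ${\rm Mat}_n({\mathbb C})$. Then
$$
\|W\|_\infty\prec\sigma,\qquad v(W)\prec\sigma\sqrt n,\qquad\|\nabla W\|\prec1,\qquad\max_e\|\Delta_eW\|\prec1,
$$
and the functions $\xi\circ W$ and $W\circ\bar W$ are small.
\end{Lemma}

\begin{proof}
The last two bounds follow from $\|T\|\le1$ and $w_e\ge\sigma$. For a complex linear functional $\ell$ of norm 1,
$$
\sum_ew_e^2|\ell(\Delta_eY)|^2\le2\|\nabla Y\|^2 .
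$$
Hence $v(Y_u)\prec\sigma$ for every position $u$. Summing this inequality over the $n$ coordinates of $Yf$, or of $f^*Y$, for a unit vector $f$, we get $v(Y)\prec\sigma\sqrt n$. Also
$$
v((T\xi)_u)^2=N^{-2}\sum_ew_e^2\prec\sigma^2,
$$
and $v(T\xi)\le v(\xi)$ because $\|M\|_{op}^2=N$. Thus $v(W_u)\prec\sigma$ and $v(W)\prec\sigma\sqrt n$.

The matrix $\EE W$ is constant on the two orbits of $\Gamma$, and $\|\EE W\|\prec\sigma n$. So $\|\EE W\|_\infty\prec\sigma$. Applying (\ref{ES}) to each entry, we get $\|W\|_\infty\prec\sigma$. This also gives the required bounds for $\|\xi\circ W\|$ and $\|W\circ\bar W\|$.

It remains to estimate the differences. We have
$$
\Delta_e(\xi\circ W)=\xi\circ\Delta_eW+\Delta_e\xi\circ(W+\Delta_eW).
$$
The first term contributes $1_E\nabla W$ to $\nabla(\xi\circ W)$, and $\|1_E\nabla W\|\prec\sigma$ by Lemma \ref{sparse}. The second contributes a diagonal operator with entries at most $\|W\|_\infty+v(W_e)\prec\sigma$ in modulus. Next,
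$$
\Delta_e(W\circ\bar W)=2\re(\bar W\circ\Delta_eW)+\Delta_eW\circ\overline{\Delta_eW}.
$$
The first term contributes an operator of norm at most $2\|W\|_\infty\|\nabla W\|\prec\sigma$. For the second, the Cauchy--Schwarz inequality gives
$$
\sum_u\Big(\sum_ec_ew_e|\Delta_eW_u|^2\Big)^2\le\max_uv(W_u)^2\,\max_e\|\Delta_eW\|^2\,\|c\|^2 .
$$
So its contribution also has norm $\prec\sigma$.
\end{proof}

\begin{Proposition}\label{closure}
Let $Z=\cG(Y-(4\xi,0))$, where $Y$ is small. Then
$$
\|Z+2i\xi\|_\infty\prec\sigma,\qquad\|Z\|_{op}\prec\sigma\sqrt n,
$$
and $\cQ(Z)-(4\xi,0)$ is small.
\end{Proposition}

\begin{proof}
By (\ref{green}), Lemma \ref{entrywise} applies to
$$
W=Z+2i\xi=-2iT\xi+(\cG Y-4\cR\xi).
$$
It gives the first bound, and shows that $Z\circ\bar Z-4\xi=W\circ\bar W-4\xi\circ\im W$ is small. With Lemma \ref{sparse}, it also gives $v(Z)\prec\sigma\sqrt n$, $\|\nabla Z\|\prec1$ and $\max_e\|\Delta_eZ\|\prec1$.

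The mean $\EE Z$ is $\Gamma$-invariant. So it is a linear combination of $J$ and $M$, and it lies in $\cN_{\mathbb C}$. By Proposition \ref{linear},
$$
\|\EE Z\|=\|\Pi\cG\,\EE(Y-(4\xi,0))\|\prec\sigma\sqrt n .
$$
Now (\ref{ES}) gives $\|Z\|_{op}\prec\sigma\sqrt n$. In particular, $\|ZZ^*\|/\sqrt n\le\|Z\|_{op}^2\prec\sigma^2n$.

Put $A_e=\Delta_eZ$. Then $\Delta_e(ZZ^*)=A_eZ^*+ZA_e^*+A_eA_e^*$. The first two terms contribute to $\nabla(ZZ^*)$ an operator of norm at most $2\|Z\|_{op}\|\nabla Z\|\prec\sigma\sqrt n$. The sum $\sum_ec_ew_eA_eA_e^*$ is the product of the block row $(w_eA_e)$ and the block column $(c_eA_e^*)$. Hence its norm is at most $v(Z)\max_e\|A_e\|\,\|c\|$. So $\|\nabla(ZZ^*)\|\prec\sigma\sqrt n$, and $ZZ^*/\sqrt n$ is small.
\end{proof}

\subsection{The iteration and rigid Hadamard matrices}

Each application of Proposition \ref{closure} loses a factor $n^{o(1)}$. We apply it a bounded number of times, and then finish by contraction in the Euclidean norm.

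\begin{Proposition}\label{switch}
With probability tending to 1, there is a matrix $Z$ with $\|Z+2i\xi\|_\infty\le\sqrt\sigma$ such that $H_0+Z/\sqrt N$ is a rigid complex Hadamard matrix.
\end{Proposition}

\begin{proof}
Put $\tau=\sqrt\sigma$. Consider the convex set
$$
{\cal D}_\tau=\{Z:\ \|Z+2i\xi\|_\infty\le\tau,\ \ \|Z\|_{op}\le\tau\sqrt n\}
$$
and the linear operator $\cV Z=4\cG(\xi\circ\im Z,0)$, which has norm $O(1)$. Differentiating $\cQ$, we find that
$$
\cF'(Z)=1-\cV+O(\tau)\qquad\mbox{on }{\cal D}_\tau .
$$
For $b=\xi\circ\im Z$, formula (\ref{green}) gives
$$
(\cV^2-2\cV)Z=4\cG\big(1_E(2Tb+4\im\cR b),0\big).
$$
Since $b={\bf w}b$, Lemma \ref{sparse} shows that $\|(1-\cV)^2-1\|\prec\sigma$. Hence, with probability tending to 1, the operator $1-\cV$ is invertible and the map
$$
\Psi(Z)=Z-(1-\cV)\cF(Z)
$$
satisfies $\|\Psi'\|=O(\tau)\le\sigma^{1/3}$ on ${\cal D}_\tau$.

Put $Z_0=-\cG(4\xi,0)$ and $Z_{j+1}=\Psi(Z_j)$. We claim that, for every fixed $j$,
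$$
Z_j=\cG(Y_j-(4\xi,0))\qquad\mbox{with } Y_j\mbox{ small}.
$$
We can take $Y_0=0$. If the claim holds for $j$, then $\cF(Z_j)=\cG Y'$, where $Y'=Y_j+\cQ(Z_j)-(4\xi,0)$ is small by Proposition \ref{closure}. We can take
$$
Y_{j+1}=Y_j-Y'+4(\xi\circ\im\cG Y',0),
$$
which is small by Lemma \ref{entrywise} with $\lambda=0$.

Fix an integer $m\ge3+3/\alpha$. By the claim and Proposition \ref{closure}, with probability tending to 1 all of $Z_0,\dots,Z_m$ lie in ${\cal D}_{\tau/2}$. Then $\|Z_1-Z_0\|\le n$, and
$$
\|\Psi(Z_m)-Z_m\|\le\sigma^{m/3}n\le\sigma .
$$
The closed Euclidean ball of radius $\tau/2$ about $Z_m$ lies in ${\cal D}_\tau$. It is mapped into itself by $\Psi$, because $\sigma+\sigma^{1/3}\tau/2\le\tau/2$. So $\Psi$ has a fixed point $Z$ in this ball, and $\cF(Z)=0$. The operator $(1-\cV)\cF'(Z)=1-\Psi'(Z)$ is invertible. Lemma \ref{exact} completes the proof.
\end{proof}

\begin{Theorem}\label{unitary}
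For every $\eta>0$ and all sufficiently large $n$ of the form $2^r-1$,
$$
2^{n^{2-\eta}}\le R_u(n)\le4^{n^2}.
$$
In particular, for these $n$ there are $2^{n^{2-o(1)}}$ inequivalent isolated complex Hadamard matrices, and the space of complex Hadamard matrices has $2^{n^{2-o(1)}}$ connected components.
\end{Theorem}

\begin{proof}
Choose $\alpha<\min(\eta,1)/2$. With probability at least $\frac12$, the conclusion of Proposition \ref{switch} holds and $|E|\ge\sigma^2n^2/4$. Each such set $E$ has probability at most $\sigma^{2|E|}\le2^{-\sigma^2n^2/4}$. So there are at least $2^{\sigma^2n^2/4-1}$ such sets.

The Hadamard matrix $H$ attached to $E$ satisfies
$$
\frac{H_{xy}}{(H_0)_{xy}}=1+\frac{2i\xi_{xy}+o(1)}{\sqrt N},
$$
uniformly in $x$, $y$ and $E$. Therefore its cross ratios determine all the integers $\xi_{xy}+\xi_{x'y'}-\xi_{xy'}-\xi_{x'y}$. These integers, together with one row and one column of $\xi$, determine $\xi$. So a scaling orbit arises from at most $2^{2n}$ sets $E$, and
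$$
R_u(n)\ge\frac{2^{n^{2-2\alpha}/4-1}}{2^{2n}(n!)^2}\ge2^{n^{2-\eta}}
$$
for large $n$. The upper bounds are given by Proposition \ref{upper}.
\end{proof}

\section{Other weights and the Birkhoff polytope}\label{birkhoff}

Nondegenerate critical points survive a perturbation of the weights. This gives consequences for the general problem $\Tr p_iq_j=\lambda_{ij}$ considered in \cite{BZh}.

\subsection{The number of critical points for general weights}

Let ${\cal U}_n$ be the variety of invertible matrices with nonzero entries whose first row and column consist of ones. For a complex matrix $\Lambda$ with row and column sums 1, the solutions of the general problem are the critical points on ${\cal U}_n$ of
$$
F_\Lambda=\sum_{i,j}\lambda_{ij}\log g_{ji}-\log\det g .
$$

\begin{Proposition}
For large $n$ and general $\Lambda$, the number of critical points of $F_\Lambda$ equals the absolute value of the Euler characteristic of ${\cal U}_n$, and
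$$
2^{n^2/4-O(n\log n)}\le|\chi({\cal U}_n)|\le4^{n^2}.
$$
\end{Proposition}

\begin{proof}
The entries and the determinant embed ${\cal U}_n$ as a smooth closed subvariety of a torus. On such a variety, a monomial with general complex exponents has exactly $|\chi|$ critical points \cite[Theorem 1]{Hu}. The rigid points of Theorem \ref{complex} persist for $\Lambda$ near $J/n$, which gives the lower bound. The upper bound is proved as in Proposition \ref{upper}.
\end{proof}

{\bf Remark.} The Newton polytope of the Laurent polynomial ${\rm e}^{-F}$ is the Birkhoff polytope \cite{BZh}. Its normalized volume is $n^{(1+o(1))n^2}$, by \cite{CM}. By Kouchnirenko's theorem \cite{Ko}, this is the number of critical points of a general Laurent polynomial with the same Newton polytope. So ${\rm e}^{-F}$ has far fewer isolated critical points than a general potential attached to the same toric variety.

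\subsection{Unitary matrices with given moduli}

Consider the map $(u_{ij})\mapsto(|u_{ij}|^2)$ from unitary matrices, modulo phases of rows and columns, to the Birkhoff polytope. At a rescaled Hadamard matrix, the kernel of its differential consists of the real solutions of (\ref{tangent}) modulo $\cA$. So the map is a local diffeomorphism at every rigid one. By Theorem \ref{unitary}, for $n=2^r-1$ it covers a neighborhood of the center of the polytope at least $2^{n^{2-o(1)}}$ times.

The form of $n$ was used in Section \ref{hermitian} for the braid relation and for the symmetry group $\Gamma$. We have no substitute for them in other dimensions. Theorem \ref{complex} suggests that the restriction on $n$ and the loss in the exponent are both due to the method.

\begin{Conjecture}
There is $c>0$ such that $R_u(n)\ge2^{cn^2}$ for all sufficiently large $n$.
\end{Conjecture}

\end{document}
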